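\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\res}{res}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}

\title[A Direct Approach to the Metric Anomaly]
{A Direct Approach to the Metric Anomaly of Analytic Torsion on Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of M\"uller and Vertman on analytic
torsion in odd dimensions. The first says that higher order changes of a
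conical metric do not affect the Ray-Singer metric. We derive it from interior
heat kernel estimates, for any ideal boundary condition. The second identifies
the residual term in the torsion of a bounded cone with the boundary term of
Br\"uning and Ma. We evaluate the residual term directly on the cross-section,
where Patodi's cancellation removes all but one coefficient from each order of
the Bessel expansion that defines it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the analytic torsion of an odd-dimensional space with an
isolated conical singularity. Its smooth part is a manifold
$M=\mathscr U\cup_N X$, where $X$ is compact with boundary $N$ and
$\mathscr U=(0,1]\times N$. We call a Riemannian metric $g$ on $M$
\emph{conical} if
\[
g|_{\mathscr U}=dx^2\oplus x^2g^N(x)
\]
for a smooth family $g^N(x)$, $x\in[0,1]$, of metrics on $N$. The model is the
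bounded cone $C(N)=(0,1]\times N$ with $g^N$ independent of $x$.

Analytic torsion goes back to Ray and Singer \cite{RS}. Dar \cite{Dar}
extended it to conical singularities, using Cheeger's analysis \cite{Ch}.
Vertman \cite{Ve} computed the torsion of $C(N)$. His formula contains a
\emph{residual term}, built from residues of zeta functions of $N$ and from
the uniform asymptotics of Bessel functions. M\"uller and Vertman \cite{MV}
then proved two theorems. The Ray-Singer metric of $M$ depends on $g$ only
through $g^N(0)$, and the residual term is the boundary anomaly of Br\"uning
and Ma \cite{BM}.

In \cite{MV} the first theorem rests on the description of the heat kernel on
a blown-up space \cite{Mo} and on Melrose's push-forward theorem. Mazzeo and
Vertman \cite{MaV} extend this method to edges. For the second theorem, the
torsion of a truncated cone $[\varepsilon,1]\times N$ is computed by a double
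summation, and the outcome is compared with the anomaly theorem of \cite{BM}.
Hartmann and Spreafico \cite{HS} also pass through a truncated cone.
Hartmann \cite{Ha} gave a direct proof for spheres, using their explicit
spectra. We know of no earlier direct proof for general $N$.

Our proof of the second theorem computes no torsion and does not use the
anomaly theorem. The residual term is an alternating sum of heat coefficients
of $N$, weighted by polynomials in the form degree. The degrees of these
polynomials turn out to be exactly those for which only the leading
coefficient contributes. That coefficient is read off from the first
correction in the Bessel expansion, and the series of Br\"uning and Ma
appears term by term. The underlying cancellation is classical: it goes back
to Patodi \cite{Pa} and G\"unther-Schimming \cite{GS}, see also \cite{Ch}. We
prove the case we need with Getzler's filtration \cite{Ge}, in the notation of
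Bismut and Zhang \cite{BZ}.

For the first theorem we need no model of the heat kernel at the tip. The
interior expansion controls the region $x\ge\sqrt t$. The region
$x\le\sqrt t$ is controlled because the heat kernel on the diagonal decreases
in time. This also removes the assumption, made in \cite{MV}, that the
Gau\ss-Bonnet operator is essentially self-adjoint.

Section \ref{s2} fixes notation and states both theorems. The first is proved
in Section \ref{s3}. Section \ref{s4} contains the cancellation, and Section
\ref{s5} deduces the second theorem from it. The last two sections are
independent of Section \ref{s3}.

\section{Preliminaries and main results}\label{s2}

Throughout, $n=\dim N$ is even, $m=n+1$, and $E$ is a flat vector bundle with
a parallel Hermitian metric. We write $E_N$ for its restriction to $N$, and
$\Str$ for the supertrace with respect to the parity of forms.

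\subsection{The Ray-Singer metric and its variation}

Conical metrics on $M$ are mutually quasi-isometric, so they define the same
topological vector space $L^2\Omega^*(M,E)$. Fix an ideal boundary condition,
that is, closed extensions $D_k$ of the differentials on $\Omega_c^k(M,E)$
which form a Hilbert complex \cite{BL}. The minimal and the maximal
extensions are examples. Neither $D$ nor its cohomology $H^*$ involves the
metric. Each conical metric gives a non-negative self-adjoint extension
$\Delta=D^*D+DD^*$ of the Hodge Laplacian. Put
\[
Z(s)=\sum_{k=0}^m(-1)^k\,k\,\Tr\Delta_k^{-s},
\]
where complex powers are zero on the kernel. We say that \emph{the torsion is
defined} if $\Delta$ has compact resolvent, $\Delta^{-s}$ is trace class for
large $\Re s$, and $Z$ continues meromorphically to a half-plane
$\Re s>-\delta$, $\delta>0$, with no pole at $0$. For the minimal and maximal
extensions and $g^N(x)$ constant near $0$, this holds by \cite{Ch,Dar}. Then
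$\log T:=Z'(0)/2$, and the Ray-Singer metric on the line
$\det H^*=\bigotimes_k(\det H^k)^{(-1)^{k+1}}$ is
\[
\|\cdot\|^{RS}_g=T\cdot|\cdot|_g ,
\]
where $|\cdot|_g$ comes from the $L^2$-norm of harmonic forms.

\begin{thm}\label{main1}
Let $g_0,g_1$ be conical metrics on $M$ with $g_0^N(0)=g_1^N(0)$. If the
torsion is defined for $g_0$, then it is defined for $g_1$, and
$\|\cdot\|^{RS}_{g_0}=\|\cdot\|^{RS}_{g_1}$.
\end{thm}

\subsection{The residual term of a bounded cone}

Let $(N,g^N)$ be closed and oriented. Let $E_k$ be the list of non-zero
eigenvalues of the Laplacian on coclosed $E_N$-valued $k$-forms, repeated
according to multiplicity. Put
\[
\alpha_k=\frac{n-1}2-k,\qquad
\zeta_{k,N}(s)=\sum_{\eta\in E_k}(\eta+\alpha_k^2)^{-s/2}.
\]
The polynomials in the uniform expansions of the Bessel functions $I_\nu$ and
$I_\nu'$ \cite[Ch.~10, \S7]{Ol} are given by $U_0=V_0=1$ and
\begin{equation}\label{UV}
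\begin{split}
U_{r+1}(w)&=\tfrac12w^2(1-w^2)U_r'(w)+\tfrac18\int_0^w(1-5y^2)U_r(y)\,dy,\\
V_{r+1}(w)&=U_{r+1}(w)-\tfrac12w(1-w^2)U_r(w)-w^2(1-w^2)U_r'(w).
\end{split}
\end{equation}
With the formal series $U=\sum U_rh^r$ and $V=\sum V_rh^r$, write
\begin{equation}\label{M}
\log(V+\alpha whU)=\sum_{r\ge1}M_r(w,\alpha)h^r,\qquad
M_r(w,\alpha)=\sum_{b=0}^rz_{r,b}(\alpha)w^{r+2b}.
\end{equation}
The residual term of \cite{Ve,MV} is
\begin{equation}\label{Res}
\Res(N,E_N;g^N)=\frac14\sum_{k=0}^{n/2-1}(-1)^k\sum_{r=1}^{n/2}
\Psi_r(\alpha_k)\res_{s=2r}\zeta_{k,N}(s),
\end{equation}
where
\begin{equation}\label{Psi}
\Psi_r(\alpha)=\sum_{b=0}^{2r}\bigl(z_{2r,b}(-\alpha)-z_{2r,b}(\alpha)\bigr)
\frac{\Gamma'(r+b)}{\Gamma(r+b)}.
\end{equation}

Next we recall the form of Br\"uning and Ma at the boundary $\{1\}\times N$ of
the cone (see \cite[Section 1]{BM} and \cite[Section 4]{MV}). Let
$e_1,\dots,e_n$ be an oriented orthonormal frame of $TN$, and let $R$ be the
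curvature of $g^N$. The algebra
$\Lambda T^*N\,\widehat\otimes\,\widehat{\Lambda T^*N}$ is generated by two
copies $e^i,\hat e^i$ of the dual frame, all anticommuting. It contains the
commuting elements
\[
\dot R=\frac14\sum_{i,j,k,l}\langle e_k,R(e_i,e_j)e_l\rangle\,
e^ie^j\hat e^k\hat e^l,\qquad
\dot S=-\frac12\sum_ie^i\hat e^i .
\]
Here $\dot S$ is half the covariant derivative of the inward unit normal
$-\partial_x$; we used that $\nabla_{e_i}\partial_x=e_i$ at $x=1$. The Berezin
integral $\int^B$ takes the coefficient of $\hat e^1\cdots\hat e^n$ and
multiplies it by $(-1)^{n(n+1)/2}\pi^{-n/2}$. As $n$ is even,
\begin{equation}\label{Ber}
\int^Be^1\hat e^1\cdots e^n\hat e^n=\pi^{-n/2}\,\mathrm{vol}_N .
\end{equation}
The form in question is
\begin{equation}\label{B}
B(\nabla^{TC(N)})=\int^B\exp\Bigl(-\frac{\dot R}2\Bigr)
\sum_{\ell=1}^{n/2}\frac{(-\dot S^2)^\ell}{4\ell\cdot\ell!}.
\end{equation}

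\begin{thm}\label{main2}
For every closed oriented Riemannian manifold $(N,g^N)$ of even dimension and
every flat Hermitian bundle $E_N$,
\[
\Res(N,E_N;g^N)=-\frac{\rank E}{2}\int_NB(\nabla^{TC(N)}).
\]
\end{thm}

Vertman's formula (\cite{Ve}; see \cite[Section 2]{MV} for twisted
coefficients) states that, with relative boundary conditions,
$\log T(C(N),E)=\mathrm{Top}+\mathrm{Tors}+\Res$. Here, with
$b_k=\dim H^k(N,E_N)$,
\begin{align*}
\mathrm{Top}&=\frac{\log2}2\,\chi(N,E_N)-\sum_{k=0}^{n/2-1}(-1)^kb_k
\log\bigl(\sqrt{n-2k+1}\,(n-2k-1)!!\bigr),\\
\mathrm{Tors}&=\frac12\sum_{k=0}^{n-1}(-1)^k\frac d{ds}\Big|_{s=0}
\sum_{\eta\in E_k}\Bigl(\sqrt{\eta+\alpha_k^2}+\alpha_k\Bigr)^{-s}.
\end{align*}
We use this formula only to restate Theorem \ref{main2} as follows.

\begin{cor}
$\displaystyle\log T(C(N),E)=\mathrm{Top}+\mathrm{Tors}
-\frac{\rank E}2\int_NB(\nabla^{TC(N)})$.
\end{cor}

\section{Invariance under Higher Order Deformations}\label{s3}

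Let $g_0,g_1$ be as in Theorem \ref{main1}. The metrics $g_u=(1-u)g_0+ug_1$,
$u\in[0,1]$, are conical. We mark the associated objects with a subscript $u$,
and denote by $P_u$ the orthogonal projection onto $\ker\Delta_u$. The
$L^2$-products satisfy
\[
\partial_u\langle\phi,\psi\rangle_u=\langle A_u\phi,\psi\rangle_u,\qquad
A_u=*_u^{-1}\partial_u*_u .
\]
Let $\rho=x$ on $\mathscr U$ and $\rho=1$ on $X$. Since
$g_1^N(x)-g_0^N(x)=O(x)$, we have the pointwise bound
\begin{equation}\label{A}
|A_u|\le C\rho .
\end{equation}
All constants in this section are independent of $u$.

\subsection{The heat kernel on the diagonal}

Let $K_u(t,p)$ be the kernel of $e^{-t\Delta_u}$ at $(p,p)$, and let
$\sum_ja_j(u,p)t^{j-m/2}$ be its usual local expansion.

\begin{lemma}\label{heat}
For all $p\in M$ and $t>0$, with $\rho=\rho(p)$, we have
$|a_j(u,p)|\le C_j\rho^{-2j}$ and
\[
\Bigl|K_u(t,p)-\sum_{j<m/2}a_j(u,p)\,t^{j-m/2}\Bigr|
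\le C\rho^{-m}\min\bigl(1,\sqrt t/\rho\bigr).
\]
\end{lemma}

\begin{proof}
Fix $p$ and multiply $g_u$ by the constant $\rho^{-2}$. The new metric $g'$
has Laplacian $\Delta'=\rho^2\Delta_u$, diagonal heat kernel
$K'(\tau)=\rho^mK_u(\rho^2\tau,p)$ and coefficients $a_j'=\rho^{2j}a_j$. We
must show that the $a'_j$ are bounded and that
\begin{equation}\label{scaled}
\Bigl|K'(\tau)-\sum_{j<m/2}a_j'\tau^{j-m/2}\Bigr|\le C\min(1,\sqrt\tau).
\end{equation}

If $\rho\le1/2$, then in the variable $r=x/\rho\in[1/2,2]$ we have
$g'=dr^2+r^2g_u^N(\rho r)$. This family is smooth in
$(\rho,u)\in[0,1/2]\times[0,1]$. The points with $\rho\ge1/2$ form a compact
set. So in every case $p$ is the centre of a coordinate ball of fixed radius
on which $g'$, its inverse and its derivatives obey bounds independent of $p$.
We trivialize $E$ on the ball by a parallel unitary frame. It follows that the
$a_j'$ are bounded.

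For $\tau\le1$, let $H_\tau$ be the standard heat parametrix of $g'$
\cite[Chapter 2]{BGV}, cut off inside this ball. We take its order so high
that the kernel of $Q_\tau=(\partial_\tau+\Delta')H_\tau$ is $O(\tau)$ in
$C^{2m}$. If $f$ is smooth and supported near $p$, then $H_\tau f$ and
$Q_\tau f$ are smooth with compact support, hence lie in the domain of every
power of $\Delta'$. Duhamel's formula gives
\[
v:=e^{-\tau\Delta'}f-H_\tau f
=-\int_0^\tau e^{-(\tau-\sigma)\Delta'}Q_\sigma f\,d\sigma .
\]
The semigroup is contractive and commutes with $\Delta'$, so
$\|v\|_{L^2}+\|(\Delta')^mv\|_{L^2}\le C\tau^2\|f\|_{L^1}$. By interior
elliptic estimates $|v(p)|\le C\tau^2\|f\|_{L^1}$. Therefore
$|K'(\tau)-H_\tau(p,p)|\le C\tau^2$. This proves \eqref{scaled} for
$\tau\le1$, because $m$ is odd and the first omitted power is $\tau^{1/2}$.

For every $f$, the function $\tau\mapsto\langle e^{-\tau\Delta'}f,f\rangle$ is
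non-negative and non-increasing. Letting $f$ concentrate at $p$, we get
$0\le K'(\tau)\le K'(1)\le C$ for $\tau\ge1$. The subtracted powers of $\tau$
are negative, so \eqref{scaled} holds for $\tau\ge1$ as well.
\end{proof}

\subsection{Variation of the torsion}

The next lemma is the variation formula of Ray and Singer \cite{RS}. Since
the domain of $\Delta_u$ may move with $u$, we prove it through the
variational description of the spectrum on exact forms, as in Dodziuk
\cite{Do}.

\begin{lemma}\label{var}
Each $\Delta_u$ has compact resolvent, and its positive eigenvalues are
comparable to those of $\Delta_0$, uniformly in $u$. For large $\Re s$,
\[
Z_1(s)-Z_0(s)=-s\int_0^1\Str(A_u\Delta_u^{-s})\,du .
\]
Moreover $\partial_u\log|\cdot|_{g_u}=-\frac12\Str(A_uP_u)$.
\end{lemma}

\begin{proof}
The $u$-orthogonal projection onto a fixed closed subspace $F$ is smooth in
$u$ in operator norm. Hence the element $\phi_u$ of least $u$-norm in a fixed
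coset of $F$ is smooth in $u$. Its derivative lies in $F$ and so is orthogonal
to $\phi_u$. Thus
\begin{equation}\label{least}
\partial_u\|\phi_u\|_u^2=\langle A_u\phi_u,\phi_u\rangle_u .
\end{equation}
As $\Delta_0$ has compact resolvent, $\im D$ is closed and $\dim H^*<\infty$.
Take $F=\im D_{k-1}$ and let the coset be a cohomology class. Then $\phi_u$ is
its harmonic representative, and \eqref{least} gives the last assertion.

Now take $F=\ker D_k$. Let $G_u$ be the inverse of the restriction of
$\Delta_u$ to $\im D_k$. For $\psi\in\im D_k$, the solution of $D\phi=\psi$ of
least norm is $D^*G_u\psi$, so
\begin{equation}\label{G}
\langle G_u\psi,\psi\rangle_u=\min\{\|\phi\|_u^2: D\phi=\psi\}.
\end{equation}
In particular $G_u$ is smooth in $u$. By \eqref{A} and \eqref{least}, the
logarithms of \eqref{G} and of $\|\psi\|_u^2$ have uniformly bounded
$u$-derivatives. By the min-max principle every $G_u$ is compact, and its
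ordered eigenvalues $1/\lambda_j(u)$ satisfy
\[
|\log\lambda_j(u)-\log\lambda_j(u')|\le C|u-u'|.
\]
The positive spectrum of $\Delta_u$ consists of the $\lambda_j(u)$ for all
$k$, each occurring once in degree $k$ and once in degree $k+1$. This proves
the first assertion. It also shows that $\lambda_j^{-s}$ enters $Z_u(s)$ with
coefficient $(-1)^kk+(-1)^{k+1}(k+1)=(-1)^{k+1}$.

For almost every $u$ all $\lambda_j$ are differentiable. Fix such a $u$ and an
eigenvalue $1/\lambda$ of $G_u$, and choose an orthonormal basis $\psi_j$ of
its eigenspace. The forms $\phi_j=\lambda^{-1/2}D^*\psi_j$ are an orthonormal
basis of the coexact $\lambda$-eigenspace in degree $k$. Differentiating
\eqref{G} by means of \eqref{least}, we find
\[
\langle(\partial_uG_u)\psi_j,\psi_j\rangle_u=\lambda^{-1}
\bigl(\langle A_u\phi_j,\phi_j\rangle_u-\langle A_u\psi_j,\psi_j\rangle_u\bigr).
\]
By first order perturbation theory \cite[II.5, VII.1]{Ka}, the sum of the left
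sides over this eigenspace is $\sum_j\partial_u\lambda_j^{-1}$. Hence
\[
(-1)^{k+1}\sum_j\partial_u\lambda_j^{-s}=-s\lambda^{-s}\sum_j
\bigl((-1)^k\langle A_u\phi_j,\phi_j\rangle_u
+(-1)^{k+1}\langle A_u\psi_j,\psi_j\rangle_u\bigr).
\]
Sum over $\lambda$ and $k$, and integrate over $u$. The Lipschitz bound on
$\log\lambda_j$ justifies doing so term by term for large $\Re s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
On $\mathscr U$ the volume form is comparable to
$x^{m-1}dx\,\mathrm{vol}_N$. We multiply the expansion of Lemma \ref{heat} by
$A_u$, take the fibre supertrace and integrate over $M$. By \eqref{A}, the
integrals $c_j(u)=\int_M\str(A_ua_j)$ converge uniformly for $j<m/2$. Since
$\min(1,y)\le\sqrt y$, the remainder contributes at most
$Ct^{1/4}\int_M\rho^{1/2-m}$, and this integral is finite. So
\[
\Str(A_ue^{-t\Delta_u})=\sum_{j<m/2}c_j(u)\,t^{j-m/2}+O(t^{1/4}).
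\]
As $t\to\infty$, $\Str(A_u(e^{-t\Delta_u}-P_u))$ decays exponentially,
uniformly in $u$, by Lemma \ref{var}. Its Mellin transform is therefore
\[
\Gamma(s)\Str(A_u\Delta_u^{-s})=\sum_{j<m/2}\frac{c_j(u)}{s+j-m/2}
-\frac{\Str(A_uP_u)}s+h_u(s),
\]
with $h_u$ holomorphic for $\Re s>-1/4$ and locally bounded there, uniformly
in $u$. By Lemma \ref{var}, $Z_1-Z_0$ continues meromorphically to this
half-plane, and near $s=0$
\[
Z_1(s)-Z_0(s)=s\int_0^1\Str(A_uP_u)\,du+O(s^2).
\]
Thus the torsion is defined for $g_1$, and $\log T$ increases by
$\frac12\int_0^1\Str(A_uP_u)\,du$. By Lemma \ref{var}, $\log|\cdot|_{g_u}$
decreases by the same amount.
\end{proof}

\section{Cancellation in the Heat Coefficients of the Cross-Section}\label{s4}

Let $\Delta_N$ be the Hodge Laplacian on $\Omega^*(N,E_N)$, and let $Y$ act on
$k$-forms as multiplication by $n/2-k$. We write $[t^{-\ell}]$ for the
coefficient of $t^{-\ell}$ in an expansion as $t\to0$.

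\begin{prop}\label{cancel}
Let $0\le\ell\le n/2$, and let $F(y)=fy^{2\ell}+\cdots$ be a polynomial of
degree at most $2\ell$. Then
\[
[t^{-\ell}]\Str\bigl(F(Y)e^{-t\Delta_N}\bigr)
=f\,\rank E\int_N\int^B\dot S^{2\ell}\exp\Bigl(-\frac{\dot R}2\Bigr).
\]
\end{prop}

\begin{proof}
Heat coefficients are local and $E_N$ is locally a sum of trivial line
bundles, so we may assume that it is the trivial line bundle. Fix $p\in N$,
and put $c_i=e^i\wedge{}-\iota_{e_i}$ and
$\hat c_i=e^i\wedge{}+\iota_{e_i}$. The ordered monomials in these $2n$
operators are a basis of $\operatorname{End}(\Lambda T_p^*N)$. Filter this
algebra by their length. The associated graded algebra is
$\Lambda T_p^*N\,\widehat\otimes\,\widehat{\Lambda T_p^*N}$, with $c_i$ and
$\hat c_i$ having symbols $e^i$ and $\hat e^i$. We use three standard facts
\cite[Section 4]{BZ}.
\begin{enumerate}
\item $Y=-\frac12\sum_ic_i\hat c_i$. So $Y$ has length $2$ and symbol $\dot S$.
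\item $\Delta_N=\nabla^*\nabla+W$, where
$W=\frac14\mathrm{scal}+\frac18\sum\langle e_k,R(e_i,e_j)e_l\rangle
c_ic_j\hat c_k\hat c_l$. So $W$ has length at most $4$, and its symbol of
degree $4$ is $\dot R/2$.
\item The supertrace vanishes on monomials of length less than $2n$, and
$\str(c_1\hat c_1\cdots c_n\hat c_n)=(-2)^n$. By \eqref{Ber},
$(4\pi)^{-n/2}\str(a)\,\mathrm{vol}_N$ is thus the Berezin integral of the
symbol of degree $2n$ of $a$.
\end{enumerate}

Use normal coordinates $y$ at $p$ and trivialize $\Lambda T^*N$ by radial
parallel transport. Then $\nabla_a=\partial_a+\omega_a$, where $\omega_a$ has
length at most $2$ and $\omega_a(0)=0$. By \cite[Theorems 2.26, 2.30]{BGV} the
heat kernel at $(p,p)$ has the expansion
$(4\pi t)^{-n/2}\sum_jt^j\Phi_j(0)$, where $\Phi_0=1$ and
\begin{equation}\label{rec}
\Phi_j(y)=-\int_0^1\sigma^{j-1}(L\Phi_{j-1})(\sigma y)\,d\sigma,\qquad
L=(\det g^N)^{1/4}\Delta_N(\det g^N)^{-1/4}.
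\end{equation}

In Taylor series at $y=0$, give $y^\beta$ times a monomial of length $d$ the
weight $d-2|\beta|$. Multiplication by a scalar function or by $\omega_a$ does
not raise the weight. Each $\partial_a$ raises it by at most $2$, and $W$ by
at most $4$. Hence
\[
L=-\sum_a\partial_a^2+W(0)+L',
\]
where $L'$ raises the weight by less than $4$. The integration in \eqref{rec}
multiplies $y^\beta$ by $1/(j+|\beta|)$, and $\partial_a^2$ annihilates
constants. By induction on $j$,
\[
\Phi_j=\frac{(-W(0))^j}{j!}+\text{terms of weight less than }4j .
\]
So $\Phi_j(0)$ has length at most $4j$, and its symbol of degree $4j$ is
$(-\dot R/2)^j/j!$.

The coefficient of $t^{-\ell}$ corresponds to $j=n/2-\ell$. Then
$F(Y)\Phi_j(0)$ has length at most $4\ell+4j=2n$, and its symbol of degree
$2n$ is $f\dot S^{2\ell}(-\dot R/2)^j/j!$. This is the part of degree $2n$ of
$f\dot S^{2\ell}\exp(-\dot R/2)$. Apply (3) and integrate over $N$.
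\end{proof}

\section{The Residual Term and the Boundary Anomaly}\label{s5}

Of the recursion \eqref{UV} we need only $U_1-V_1=\frac12(w-w^3)$.

\begin{lemma}\label{lead}
$\Psi_r$ is an odd polynomial with leading term $\alpha^{2r-1}/r$.
\end{lemma}

\begin{proof}
We have $U/V=1+\frac12(w-w^3)h+O(h^2)$ and
\[
\log(V+\alpha whU)=\log V+\sum_{j\ge1}\frac{(-1)^{j-1}}j(\alpha wh)^j(U/V)^j .
\]
So $M_{2r}(w,\alpha)$, the coefficient of $h^{2r}$, is a polynomial in
$\alpha$ of degree $2r$. Its term in $\alpha^{2r-1}$ comes from $j=2r-1$ and
equals $\frac12(w^{2r}-w^{2r+2})\alpha^{2r-1}$. Therefore
\[
M_{2r}(w,-\alpha)-M_{2r}(w,\alpha)=(w^{2r+2}-w^{2r})\,\alpha^{2r-1}
+\text{lower odd powers of }\alpha .
\]
By \eqref{M} and \eqref{Psi}, $\Psi_r$ is obtained from this expression on
replacing $w^{2r+2b}$ by $(\Gamma'/\Gamma)(r+b)$. Finally,
$(\Gamma'/\Gamma)(r+1)-(\Gamma'/\Gamma)(r)=1/r$.
\end{proof}

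\begin{proof}[Proof of Theorem \ref{main2}]
Put $\theta_k(t)=\sum_{\eta\in E_k}e^{-t\eta}$, with $\theta_{-1}=\theta_n=0$.
The Hodge decomposition and the Hodge star give
\begin{equation}\label{hodge}
\Tr e^{-t\Delta_{N,k}}=b_k+\theta_k+\theta_{k-1},\qquad
\theta_k=\theta_{n-1-k}.
\end{equation}
By the first identity, $\theta_k$ has an expansion
$\sum_{\ell\le n/2}\theta_{k,\ell}\,t^{-\ell}$ in integer powers of $t$. Since
$\Gamma(s)\zeta_{k,N}(2s)$ is the Mellin transform of
$e^{-t\alpha_k^2}\theta_k(t)$,
\begin{equation}\label{residue}
\res_{s=2r}\zeta_{k,N}(s)=\frac2{(r-1)!}\sum_{\ell=r}^{n/2}
\frac{(-\alpha_k^2)^{\ell-r}}{(\ell-r)!}\,\theta_{k,\ell}.
\end{equation}

The substitution $k\mapsto n-1-k$ fixes $\zeta_{k,N}$ and changes the signs of
both $(-1)^k$ and $\Psi_r(\alpha_k)$. So the sum over $k$ in \eqref{Res} is
half the sum over $0\le k\le n-1$. Inserting \eqref{residue}, we obtain
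\begin{equation}\label{ResQ}
\Res(N,E_N;g^N)=\frac14\sum_{\ell=1}^{n/2}\sum_{k=0}^{n-1}
(-1)^kq_\ell(\alpha_k)\,\theta_{k,\ell},\qquad
q_\ell(\alpha)=\sum_{r=1}^\ell
\frac{(-\alpha^2)^{\ell-r}\,\Psi_r(\alpha)}{(r-1)!\,(\ell-r)!}.
\end{equation}
By Lemma \ref{lead} and the binomial theorem, $q_\ell$ is a polynomial of
degree $2\ell-1$ with leading coefficient
\[
\sum_{r=1}^\ell\frac{(-1)^{\ell-r}}{r!\,(\ell-r)!}=-\frac{(-1)^\ell}{\ell!}.
\]

Choose a polynomial $F_\ell$ with
$F_\ell(\alpha+\frac12)-F_\ell(\alpha-\frac12)=q_\ell(\alpha)$. It has degree
$2\ell$ and leading coefficient $-(-1)^\ell/(2\ell\cdot\ell!)$. The operator
$Y$ equals $\alpha_k+\frac12$ in degree $k$ and $\alpha_k-\frac12$ in degree
$k+1$. So \eqref{hodge} gives
\[
\Str\bigl(F_\ell(Y)e^{-t\Delta_N}\bigr)
=\mathrm{const}+\sum_{k=0}^{n-1}(-1)^kq_\ell(\alpha_k)\,\theta_k(t).
\]
As $\ell\ge1$, the inner sum in \eqref{ResQ} is the coefficient of $t^{-\ell}$
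in this supertrace. Proposition \ref{cancel} evaluates it, and we arrive at
\[
\Res(N,E_N;g^N)=-\frac{\rank E}2\sum_{\ell=1}^{n/2}
\frac{(-1)^\ell}{4\ell\cdot\ell!}
\int_N\int^B\dot S^{2\ell}\exp\Bigl(-\frac{\dot R}2\Bigr).
\]
By \eqref{B}, this is the assertion.
\end{proof}

\begin{example}
Let $E$ be the trivial line bundle. If $N$ is a surface, then
$\int^B\dot S^2=\mathrm{vol}_N/2\pi$. So $\int_NB=-\mathrm{Vol}(N)/8\pi$ and
$\Res=\mathrm{Vol}(N)/16\pi$, in agreement with the computation for the flat
torus in \cite[Section 6]{MV}.

If $N$ is the unit sphere $S^{2d}$, then $\dot R=-2\dot S^2$. The case
$\ell=0$ of Proposition \ref{cancel} gives
$\int_N\int^B\dot S^{2d}=d!\,\chi(S^{2d})=2\,d!$. Hence
\[
\Res=\frac14\sum_{\ell=1}^d\frac{(-1)^{\ell-1}}\ell\binom d\ell
=\frac14\Bigl(1+\frac12+\dots+\frac1d\Bigr).
\]
\end{example}

\end{document}
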